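\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\newcommand{\id}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Existence and Breakdown of the Stochastic Schr\"odinger Equation for Rate Operator Unravelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rate operator unravelings express the solution of a time-local master equation as an average over pure states.
A stochastic Schr\"odinger equation (SSE) for them was recently obtained, but beyond P-divisibility it need not have a solution.
In this work, a necessary and sufficient condition for a jump or diffusive unraveling without reverse jumps is derived in every finite dimension.
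For Pauli master equations it becomes a linear program, and it shows that the known necessary conditions are not sufficient.
With reverse jumps, a qubit dynamics is positive if and only if the SSE can be solved for all initial states, and two states always suffice for the ensemble.
In dimension $d$ the same holds for full-rank initial states, with $d^2$ states and non-orthogonal jump targets.
Finally, a completely positive qutrit dynamics is given for which the SSE fails for every choice of the rate operator. Failure alone therefore does not certify an unphysical evolution.
\end{abstract}

\section{Introduction}
\label{sec:intro}
An open quantum system with an invertible dynamical map $\Lambda_t$ obeys a time-local master equation (ME) $d\rho/dt=\cL_t[\rho]$, with \cite{BP}
\begin{equation}
\label{eq:ME}
\cL_t[\rho]=-i[H,\rho]+\sum_\alpha\gamma_\alpha\Big(L_\alpha\rho L_\alpha^\dagger-\frac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big).
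\end{equation}
All coefficients may depend on time, and the rates $\gamma_\alpha$ may be negative.
The dynamics is called P-divisible if the propagators $\Lambda_{t,s}=\Lambda_t\Lambda_s^{-1}$ are positive maps for all $t\ge s$.

Stochastic unravelings recover $\rho(t)$ as the mean of a random pure state; see \cite{Review} for a recent survey.
Independent realizations can be obtained for positive rates \cite{MCWF} and, more generally, for all P-divisible dynamics \cite{Diosi86,Diosi17,Caiaffa,Smirne}.
Otherwise, one can attach signed weights to the realizations \cite{Donvil,Becker}, or couple them through reverse jumps \cite{Piilo,BreuerPiilo}.
The generalized rate operator ($\Psi$-RO) of \cite{Settimo24}, which extends \cite{Chruscinski}, avoids both options for some dynamics that are not P-divisible.
Its stochastic Schr\"odinger equation (SSE) was derived in \cite{Settimo25}, where it was shown that its solutions reproduce the ME on average.

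Two questions about the existence of such solutions have remained open.
The first is when reverse jumps can be avoided: Ref.~\cite{Settimo24} gives examples and two necessary conditions, and notes that the full conditions are not known.
The second is when the SSE with reverse jumps is free of singularities, a problem raised in \cite{BreuerPiilo}.
A loss of positivity forces a breakdown \cite{BreuerPiilo}, whichever $\Psi$-RO is used \cite{Settimo25}.
The converse, that a breakdown implies a loss of positivity, is stated in the conclusions of \cite{Settimo25} but does not follow from the argument given there.

In this work, the first question is answered by an exact criterion, which covers jump and diffusive unravelings in any finite dimension.
For the second, the converse is proved for qubits with a suitable $\Psi$-RO.
It is also proved in any dimension for full-rank solutions, once the jump targets are allowed to be non-orthogonal.
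Without the rank assumption it is shown to be false, already for a qutrit.

The paper is structured as follows.
Sec.~\ref{sec:RO} recalls the $\Psi$-RO and fixes the class of jump schemes.
Sec.~\ref{sec:SSE} contains the existence theorems, without and with reverse jumps, and the counterexample.
In Sec.~\ref{sec:example}, the criterion is made explicit for Pauli MEs.
Sec.~\ref{sec:conclusion} summarizes the results and their limits.

\section{Generalized Rate Operator unravelings}
\label{sec:RO}
The Hilbert space has dimension $d<\infty$, and $\cL_t$ is continuous on a fixed interval $[0,T]$.
Then $\Lambda_t$ is invertible and trace preserving. Its positivity is not assumed.
The initial state is $\rho_0$, and $\rho(t)=\Lambda_t[\rho_0]$.
The compact set of rank-one projectors is denoted by $\cP$. For $P=\ket\psi\bra\psi$, let $Q=\id-P$ and
\begin{equation}
\label{eq:W}
W_{t,P}=Q\,\cL_t[P]\,Q,\qquad D_t=\{P\in\cP:\ W_{t,P}\ge0\}.
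\end{equation}
These are the rate operator of \cite{Diosi86} and the positivity domain of \cite{Settimo24}.
P-divisibility is equivalent to $D_t=\cP$ for all $t$ \cite{Caiaffa}.

With $\mathcal J_t[P]=\sum_\alpha\gamma_\alpha L_\alpha PL_\alpha^\dagger$ and an arbitrary vector $\ket\Phi$, which may depend on $t$ and $\psi$, the $\Psi$-RO is \cite{Settimo24}
\begin{equation}
\label{eq:RO}
R_{t,P}=\mathcal J_t[P]+\frac12\big(\ket\psi\bra\Phi+\ket\Phi\bra\psi\big).
\end{equation}
It satisfies $QRQ=W$.
Conversely, every Hermitian $R$ with $QRQ=W$ is of this form, with $\ket\Phi=(2\cdot\id-P)(R-\mathcal J_t[P])\ket\psi$.
Between jumps, the non-linear effective Hamiltonian of \cite{Settimo24} moves the projector with velocity
\begin{equation}
\label{eq:drift}
X_{t,P}=\cL_t[P]-R_{t,P}+\tr[R_{t,P}]\,P .
\end{equation}

A \emph{jump scheme} is a measurable choice of the $\Psi$-RO together with a decomposition
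\begin{equation}
R_{t,P}=\int_\cP P'\,\nu_{t,P}(dP'),
\end{equation}
where the finite signed measure $\nu_{t,P}$ specifies the jump targets and their rates.
The scheme is called \emph{spectral} if the targets are orthonormal eigenvectors of $R_{t,P}$ and the rates are its eigenvalues.
These are the schemes of \cite{Settimo24,Settimo25}. The general definition also includes those of \cite{MCWF,Piilo}.
Every scheme satisfies
\begin{equation}
\label{eq:local}
X_{t,P}+\int(P'-P)\,\nu_{t,P}(dP')=\cL_t[P].
\end{equation}
Conversely, let $\nu$ and a velocity $X$ tangent to $\cP$ at $P$ obey Eq.~\eqref{eq:local}.
Since $QXQ=0$, the operator $R=\int P'\nu(dP')$ has $QRQ=W$, and so $X$ and $\nu$ come from a jump scheme.

\section{Stochastic Schr\"odinger equation}
\label{sec:SSE}
Write $\nu=\nu^+-\nu^-$, and let $p_t$ be the law of the realization $P_t$.
In terms of projectors, the SSE of \cite{BreuerPiilo,Settimo25} reads
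\begin{equation}
\label{eq:SSE}
dP=X_{t,P}\,dt+\int(P'-P)\,\big[N^+(dt,dP')+N^-(dt,dP')\big].
\end{equation}
The direct jumps $N^+$ have intensity $\nu^+_{t,P}(dP')\,dt$.
The reverse jumps $N^-$ have intensity $\bar\nu_{t,P}(dP')\,dt$, defined by
\begin{equation}
\label{eq:rev}
p_t(dP)\,\bar\nu_{t,P}(dP')=p_t(dP')\,\nu^-_{t,P'}(dP).
\end{equation}
This makes sense only if the targets of the negative rates are populated, that is, if
\begin{equation}
\label{eq:adm}
\int p_t(dP')\,\nu^-_{t,P'}(\,\cdot\,)\ \text{ is absolutely continuous with respect to }p_t .
\end{equation}
A breakdown of the SSE is a violation of this condition.

The SSE is called \emph{solvable} from $\rho_0$ if, for some jump scheme, there is a process obeying Eq.~\eqref{eq:SSE} on $[0,T]$, with $\E P_0=\rho_0$, with a finite expected number of jumps, and with \eqref{eq:adm} valid for almost every $t$.
The scheme may depend on $\rho_0$.
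By Eqs.~\eqref{eq:local} and \eqref{eq:rev}, such a process has $\E P_t=\rho(t)$, as in \cite{Settimo25}.

\subsection{Positive rates}
\label{subsec:pos}
If $\nu^-=0$, Eq.~\eqref{eq:local} says that
\begin{equation}
\label{eq:mart}
M_t=P_t-P_0-\int_0^t\cL_s[P_s]\,ds
\end{equation}
is a martingale.
Since $d(\Lambda_t^{-1}[P_t])=\Lambda_t^{-1}[dM_t]$, this is equivalent to
\begin{equation}
\label{eq:cond}
\E[P_t\mid\mathcal F_s]=\Lambda_{t,s}[P_s],\qquad s\le t,
\end{equation}
where $\mathcal F_s$ is the history up to time $s$.
Any c\`adl\`ag process in $\cP$ with $\E P_0=\rho_0$ that obeys Eq.~\eqref{eq:cond} will be called a \emph{positive unraveling} of $\rho_0$.
This includes all $\Psi$-RO unravelings without reverse jumps, even with a history-dependent $\ket\Phi$, as well as the diffusive unravelings of \cite{Diosi17,Caiaffa}.

The SSE that accommodates both jumps and diffusion is
\begin{equation}
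\label{eq:SSEpos}
dP=\cL_t[P]\,dt+\sum_kY_k\,dB_k+\int(P'-P)\big[N(dt,dP')-\nu_{t,P}(dP')\,dt\big].
\end{equation}
Here the $B_k$ are independent Wiener processes, and the Hermitian operators $Y_k=Y_k(t,P)$ are tangent to $\cP$ at $P$.
The point process $N$ has intensity $\nu_{t,P}\ge0$, whose total mass may be infinite.
The coefficients are constrained by
\begin{equation}
\label{eq:split}
\sum_kQY_k^2Q+\int QP'Q\,\nu_{t,P}(dP')=W_{t,P}.
\end{equation}
For $Y_k=0$ and finite $\nu$, this is Eq.~\eqref{eq:SSE} without reverse jumps.

\begin{theorem}
\label{thm:pos}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a positive unraveling of $\rho_0$ on $[0,T]$.
\item[(b)] There are closed sets $E_t\subseteq\cP$ such that $\rho_0\in\conv E_0$ and
\begin{equation}
\label{eq:nested}
\Lambda_{t,s}[E_s]\subseteq\conv E_t\qquad\text{for all }0\le s\le t\le T.
\end{equation}
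\item[(c)] For every grid $0=t_0<\dots<t_n=T$ one has $\rho_0\in V_0$, where $V_n=\conv\cP$ and
\begin{equation}
\label{eq:rec}
V_k=\conv\{P\in\cP:\ \Lambda_{t_{k+1},t_k}[P]\in V_{k+1}\}.
\end{equation}
\item[(d)] For some coefficients $Y_k$ and $\nu\ge0$, depending only on time and on the current state, Eq.~\eqref{eq:SSEpos} has a weak solution in $\cP$ with $\E P_0=\rho_0$.
\end{enumerate}
\end{theorem}

The choice $E_t=\cP$ in (b) is P-divisibility.
Positive unravelings thus exist exactly when the propagators act positively on a moving family of convex sets spanned by pure states.
By (c), non-existence always has a certificate involving finitely many times.
The passage from discrete to continuous time below follows the usual construction of martingales with prescribed marginals \cite{Strassen,Kellerer}.

\begin{proof}
(a)$\Rightarrow$(b).
Let $E_t$ be the support of $p_t$, so that $\conv E_t$ is compact and $\rho_0\in\conv E_0$.
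By Eq.~\eqref{eq:cond}, the closed set $\{P:\Lambda_{t,s}[P]\in\conv E_t\}$ has $p_s$-probability one.
It therefore contains $E_s$.

(b)$\Rightarrow$(c).
Backward induction gives $\conv E_{t_k}\subseteq V_k$.

(c)$\Rightarrow$(a).
Fix a grid, let $S_k$ be the set in braces in Eq.~\eqref{eq:rec}, and let $S_n=\cP$.
The state $\rho_0$ is a finite mixture of elements of $S_0$.
For each $P\in S_k$, the operator $\Lambda_{t_{k+1},t_k}[P]$ is a finite mixture of elements of $S_{k+1}$.
Using the mixing weights as transition probabilities gives a finite Markov chain in $\cP$ that obeys Eq.~\eqref{eq:cond} at the grid times.

Now take the grids $t_k=kT/2^m$, and extend each chain to the set $\mathbb D$ of all dyadic multiples of $T$ in $[0,T]$ by keeping it constant between grid times.
The space $\cP^{\mathbb D}$ is compact and metrizable, so a subsequence of the laws converges weakly.
For $s_1,\dots,s_l\le s\le t$ in $\mathbb D$ and continuous $f$, the identity
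\[
\E\big[(P_t-\Lambda_{t,s}[P_s])\,f(P_{s_1},\dots,P_{s_l})\big]=0
\]
holds for all large $m$, and hence in the limit.
Thus $\Lambda_t^{-1}[P_t]$ is a bounded martingale on $\mathbb D$ with mean $\rho_0$.
By Doob's regularization theorem, its right limits, together with its value at $T$, form a c\`adl\`ag martingale on $[0,T]$.
Applying $\Lambda_t$ gives a process in the closed set $\cP$, which is a positive unraveling.

(a)$\Rightarrow$(d).
Let $[M]$ and $\langle M\rangle$ be the quadratic variation of $M$ and its compensator, summed over a Hilbert--Schmidt orthonormal basis.
It\^o's formula for $\tr P_t^2=1$ gives $d[M]_t=-2\tr(P_{t-}\,dP_t)$.
Taking compensators and using $\tr\cL_t[P]=0$,
\begin{equation}
\langle M\rangle_t=-2\int_0^t\tr\big(P_s\cL_s[P_s]\big)\,ds=2\int_0^t\tr W_{s,P_s}\,ds .
\end{equation}
The left-hand side is the sum of the trace of the continuous covariance and the second moment of the jump compensator.
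Both are increasing, so both are absolutely continuous in time with bounded densities.
Therefore $P_t$ is an It\^o semimartingale with bounded jumps, whose drift $\cL_t[P_t]$, diffusion matrix and second jump moment are bounded.

For such a process, the Markovian projection theorem \cite[Theorem~3.2]{LarssonLong} provides a c\`adl\`ag process with the same one-time laws, whose characteristics are the conditional expectations of the original ones given the current state.
The new process stays in $\cP$, because $\cP$ is closed and carries all its one-time laws.
Its drift is still $\cL_t[P]$.
Representing its continuous martingale part by Wiener processes gives Eq.~\eqref{eq:SSEpos}.

Finally, apply It\^o's formula to $P^2-P=0$.
The continuous martingale part and the drift must vanish separately, so that, for almost every $t$ and $p_t$-almost every $P$,
\begin{gather*}
\{P,Y_k\}=Y_k,\\
\{P,\cL_t[P]\}-\cL_t[P]+\sum_kY_k^2+\int(P'-P)^2\,\nu_{t,P}(dP')=0 .
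\end{gather*}
The first relation says that $Y_k$ is tangent.
Multiplying the second by $Q$ on both sides gives Eq.~\eqref{eq:split}.

(d)$\Rightarrow$(a).
The process \eqref{eq:mart} is a bounded local martingale, and hence a martingale.
\end{proof}

The projection preserves the laws $p_t$. Eq.~\eqref{eq:split} therefore shows that every positive unraveling satisfies
\begin{equation}
\label{eq:inD}
p_t(D_t)=1\quad\text{for almost every }t .
\end{equation}

\subsection{Negative rates}
\label{subsec:neg}
With reverse jumps, convex combinations can be replaced by linear ones, provided that the populations remain positive.

\begin{lemma}
Let $P_1(t),\dots,P_n(t)\in\cP$ be pairwise distinct and $C^1$ in time.
Let $\rho(t)=\sum_kp_k(t)P_k(t)$, with $C^1$ weights that are strictly positive except at finitely many times.
Suppose that
\begin{equation}
\label{eq:span}
\cL_t[P_k]-\dot P_k=\sum_jA_{jk}P_j
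\end{equation}
with continuous real $A_{jk}(t)$.
Then the SSE is solvable from $\rho_0$ with this ensemble.
\end{lemma}

\begin{proof}
Let $\Delta=\dot p-Ap$.
Differentiating $\rho=\sum_kp_kP_k$ and using the ME gives $\sum_j\Delta_jP_j=0$.
Replacing $A_{jk}$ by $A_{jk}+\Delta_j$ therefore preserves Eq.~\eqref{eq:span}, and it makes $\dot p=Ap$, since $\sum_kp_k=1$.
The trace of Eq.~\eqref{eq:span} gives $\sum_jA_{jk}=0$.
Hence $X=\dot P_k$ and $\nu_{t,P_k}=\sum_{j\ne k}A_{jk}\delta_{P_j}$ obey Eq.~\eqref{eq:local}, and they define a jump scheme.

By Eq.~\eqref{eq:rev}, the total rate from $P_k$ to $P_j$ is
\begin{equation}
A_{jk}^++A_{kj}^-\,p_j/p_k .
\end{equation}
The resulting net current is $A_{jk}p_k-A_{kj}p_j$, so $p(t)$ solves the forward equation for these rates.
On each open interval where all weights are positive, the rates are continuous and define a Markov chain with laws $p(t)$.
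The expected total number of jumps is $\int_0^T\sum_{j\ne k}|A_{jk}|p_k\,dt<\infty$.
Each chain thus has limits at the ends of its interval, distributed according to $p$.
Consecutive chains are joined by conditioning on the state at their common endpoint.
\end{proof}

\begin{theorem}
\label{thm:neg}
\begin{enumerate}
\item[(i)] Let $d=2$. Suppose that $\Lambda_t$ is positive for all $t\le T$, or that $\rho(t)>0$ for $0<t\le T$. Then the SSE is solvable from $\rho_0$ with a spectral scheme and an ensemble of two states.
\item[(ii)] For any $d$, if $\rho(t)>0$ on $[0,T]$, the SSE is solvable from $\rho_0$ with $d^2$ states.
\item[(iii)] Let $\cL_t$ be real analytic near $[0,T]$, and let $\rho(t)$ be invertible for at least one $t$. Then the SSE is solvable from $\rho_0$ if and only if $\rho(t)\ge0$ on $[0,T]$. In that case $d^2+d$ states suffice.
\end{enumerate}
\end{theorem}

Part (iii) allows pure initial states.
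Part (i) is a time-dependent counterpart, with rates of either sign, of the stationary two-state ensembles found in \cite{KW} for ergodic Lindblad equations.

\begin{proof}
A preliminary remark is needed.
The map $\Lambda_t$ is a homeomorphism of the Hermitian operators of unit trace.
If it is positive, it therefore sends interior points of the state space to interior points:
\begin{equation}
\label{eq:interior}
\Lambda_t\text{ positive and }\rho_0>0\quad\Longrightarrow\quad\rho(t)>0 .
\end{equation}

(i) Let $\ell$ be a line through $\rho_0$ and $\id/2$.
The line $\Lambda_t[\ell]$ meets the open Bloch ball, at $\Lambda_t[\id/2]$ under the first hypothesis and at $\rho(t)$, for $t>0$, under the second.
It therefore crosses the sphere transversally at two points $P_1(t)$ and $P_2(t)$, which are $C^1$ in time.
The state $\rho(t)$ lies on the chord between them, so its weights $p_1,p_2$ are non-negative and $C^1$.

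Write $P_k=\Lambda_t[Z_k]$ with $Z_k(t)\in\ell$.
Then $\cL_t[P_k]-\dot P_k=-\Lambda_t[\dot Z_k]$ is parallel to the chord.
With $\bar k$ denoting the other index, this gives
\begin{equation}
\label{eq:two}
\dot P_k=\cL_t[P_k]-\lambda_k(P_{\bar k}-P_k),\qquad
\lambda_k=\frac{\tr W_{t,P_k}}{1-\tr(P_1P_2)},
\end{equation}
where $\lambda_k$ is fixed by $\tr(P_k\dot P_k)=0$.
This is Eq.~\eqref{eq:span}, with $\Delta=0$ because $P_1$ and $P_2$ are linearly independent.
The $\Psi$-RO is $R_{t,P_k}=\lambda_kP_{\bar k}$. It has rank at most one, so the scheme is spectral.

The weights may now vanish on an arbitrary closed set of times, but this is harmless.
If $p_2(t)=0$ with $0<t<T$, then $t$ is a minimum of $p_2$, and $0=\dot p_2=\lambda_1$.
No current flows at that time, and the realization is $P_1$ with certainty. The same holds with the indices exchanged.
The chains on the complementary intervals have finitely many jumps in total, and they are joined as in the Lemma.

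(ii) Choose unit vectors $v_1,\dots,v_{d^2}$ whose projectors are linearly independent.
Let $S$ be the sum of these projectors, and let $\chi_k=S^{-1/2}v_k$.
The operators $\ket{\chi_k}\bra{\chi_k}$ form a basis and sum to $\id$.
Following the standard parametrization of ensembles \cite{HJW}, set
\begin{equation}
p_kP_k=\sqrt{\rho(t)}\,\ket{\chi_k}\bra{\chi_k}\sqrt{\rho(t)} .
\end{equation}
The weights are positive, and the $P_k$ form a $C^1$ basis of the Hermitian operators.
Eq.~\eqref{eq:span} then holds automatically, and the Lemma applies.

(iii) Necessity follows from $\E P_t=\rho(t)$.
For sufficiency, Rellich's theorem \cite[Ch.~II, \S6]{Kato} states that an analytic Hermitian matrix function of a real variable has analytic eigenvalues and orthonormal eigenvectors.
Thus $\rho(t)=\sum_j\mu_j(t)\,U_t\ket j\bra jU_t^\dagger$, with $\mu_j$ and the unitary $U_t$ analytic.
Let $\epsilon=\frac12\det\rho$. It has finitely many zeros, and $0\le\epsilon\le\mu_j/2$. Then
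\begin{equation}
\rho=\sum_{j=1}^d(\mu_j-\epsilon)\,U_t\ket j\bra jU_t^\dagger+\epsilon\sum_{k=1}^{d^2}U_t\ket{\chi_k}\bra{\chi_k}U_t^\dagger .
\end{equation}
After merging any states that coincide, this is an ensemble whose weights are positive whenever $\epsilon>0$.
Its last $d^2$ states form a basis, so the Lemma applies again.
\end{proof}

Notice that Eq.~\eqref{eq:two} is a closed equation for the two states. It does not require the solution $\rho(t)$ in advance.

\subsection{Breaking of positivity}
\label{subsec:break}
Theorem~\ref{thm:neg} turns the one-sided test of \cite{BreuerPiilo,Settimo25} into an equivalence.

\begin{corollary}
The map $\Lambda_t$ is positive for all $t\le T$ if and only if the SSE is solvable from every full-rank initial state.
For a qubit, this is also equivalent to solvability from every initial state with a two-state spectral scheme.
\end{corollary}

Indeed, positivity implies solvability by \eqref{eq:interior} and Theorem~\ref{thm:neg}.
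Conversely, solvability gives $\Lambda_t[\rho_0]=\E P_t\ge0$ on a dense set of initial states, and hence on all of them.

For $d=3$ the rank assumption cannot be removed.
The reason is a second obstruction, which is independent of the transformation $\ket\Phi$ and can occur while $\rho(t)$ remains positive.

\begin{theorem}
\label{thm:break}
Suppose that the SSE is solvable from $\rho_0$, or that $\rho_0$ has a positive unraveling.
Then, for almost every $t$, $p_t$-almost every $P$ satisfies
\begin{equation}
\label{eq:obs}
P\ket\xi=0\quad\text{and}\quad W_{t,P}\ket\xi=0\qquad\text{for all }\xi\in\ker\rho(t).
\end{equation}
There is a completely positive qutrit dynamics, with an analytic generator and a pure initial state, for which no pure state satisfies \eqref{eq:obs} at any $t\in(0,T]$.
\end{theorem}

\begin{proof}
Fix $t\in(0,T)$ at which \eqref{eq:adm}, respectively \eqref{eq:inD}, holds.
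It suffices to treat each vector $\xi$ of a basis of $\ker\rho(t)$.
Since $\braket{\xi|\rho(t)|\xi}=0$, the law $p_t$ is concentrated on $F=\{P:P\ket\xi=0\}$.
On $F$ one has $Q\ket\xi=\ket\xi$, so that
\begin{equation}
\label{eq:zero}
\int\braket{\xi|W_{t,P}|\xi}\,p_t(dP)=\braket{\xi|\dot\rho(t)|\xi}=0 .
\end{equation}
The last equality holds because $s\mapsto\braket{\xi|\rho(s)|\xi}\ge0$ has a minimum at $s=t$.
For a positive unraveling $W_{t,P}\ge0$ almost surely, and \eqref{eq:obs} follows.

With reverse jumps, let $R^\pm=\int P'\nu^\pm(dP')\ge0$.
By \eqref{eq:adm}, $\nu^-_{t,P}$ is concentrated on $F$ for $p_t$-almost every $P$, so $R^-\ket\xi=0$.
Then $\braket{\xi|W|\xi}=\braket{\xi|R^+|\xi}\ge0$, and Eq.~\eqref{eq:zero} forces $R^+\ket\xi=0$.
Hence $W\ket\xi=QR\ket\xi=0$.

For the example, couple a spin 1 to a maximally mixed spin 1/2 through the Hamiltonian $S_z\otimes\sigma_z$, with $S_z=\operatorname{diag}(1,0,-1)$.
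The reduced dynamics is completely positive:
\begin{equation}
\label{eq:spin1}
\Lambda_t[\rho]=\tfrac12e^{-iS_zt}\rho\,e^{iS_zt}+\tfrac12e^{iS_zt}\rho\,e^{-iS_zt}.
\end{equation}
It multiplies $\rho_{jk}$ by $\cos((j-k)t)$. For any $T<\pi/4$, its generator is $\cL_t[\rho]_{jk}=-G_{jk}\rho_{jk}$, with
\begin{equation}
G=\begin{pmatrix}0&a&b\\a&0&a\\b&a&0\end{pmatrix},\qquad a=\tan t,\qquad b=2\tan2t=\frac{4a}{1-a^2}.
\end{equation}
Take $\psi_0=(1,1,1)/\sqrt3$. Then $\xi=(1,-2\cos t,1)$ lies in $\ker\rho(t)$.

Suppose that $\psi$ satisfies \eqref{eq:obs} at some $t>0$.
Then $\psi\perp\xi$ and $\cL_t[P]\ket\xi\propto\ket\psi$.
Put $y_k=\bar\psi_k\xi_k$, so that
\[
y_1+y_2+y_3=0,\qquad(\cL_t[P]\,\xi)_j=-\psi_j\,(Gy)_j .
\]
No component of $\xi$ vanishes, so $y$ and $\psi$ have the same support.
This support has at least two elements, and $(Gy)_j$ must be constant on it.

If the support is $\{j,k\}$, then $y_k=-y_j$, and $(Gy)_j=-G_{jk}y_j=-(Gy)_k\ne0$, which is impossible.
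If it has three elements, the components of
\[
Gy=(ay_2+by_3,\ -ay_2,\ by_1+ay_2)
\]
must all agree.
The first and third give $y_1=y_3=-y_2/2$. The first and second then give $b=4a$, whereas $b>4a$.
\end{proof}

For the dynamics \eqref{eq:spin1}, the SSE therefore has no solution from $\psi_0$ on any time interval $[0,T]$, however short.
This holds for every $\Psi$-RO and every decomposition of it, including the non-Markovian quantum jumps of \cite{Piilo}.
Even the failure of all transformations $\ket\Phi$ does not, by itself, imply that the evolution is unphysical.

Eq.~\eqref{eq:spin1} can of course be sampled by drawing the sign in $e^{\pm iS_zt}$ at random.
Those realizations do not satisfy Eq.~\eqref{eq:local}, and so they lie outside the rate operator formalism.

\section{Example}
\label{sec:example}
The criterion of Theorem~\ref{thm:pos} is now made explicit for the Pauli ME
\begin{equation}
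\label{eq:Pauli}
\cL_t[\rho]=\sum_{i=x,y,z}\gamma_i(t)\,(\sigma_i\rho\sigma_i-\rho).
\end{equation}
This is the example of \cite{Settimo25} without driving.
When $\gamma_x=\gamma_y$, a driving $-i\beta(t)[\sigma_z,\rho]$ is also covered, since it disappears in the interaction picture.
Let $g_x=2(\gamma_y+\gamma_z)$, and cyclically for $g_y$ and $g_z$.
The initial Bloch vector $r$ evolves to $(\eta_i(t)\,r_i)_i$, with $\eta_i=\exp(-\int_0^tg_i\,ds)$.
A pure state with Bloch vector $n$ has $\tr W=\frac12\sum_ig_in_i^2$.

\begin{theorem}
\label{thm:Pauli}
The ME \eqref{eq:Pauli} has a positive unraveling from $r$ if and only if there are non-decreasing functions $m_x,m_y,m_z$ on $[0,T]$ such that
\begin{equation}
\label{eq:LP}
m_i(0)\ge r_i^2,\qquad\sum_i\eta_i(t)^2\,m_i(t)=1\quad\text{for all }t .
\end{equation}
In that case there is a positive unraveling with a spectral scheme and at most eight states at each time.
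Its rates are bounded if all $r_i\ne0$. Otherwise, jumps may accumulate at up to three times.
\end{theorem}

For this family, then, the spectral $\Psi$-RO is as powerful as any positive unraveling.

\begin{proof}
In a positive unraveling, $n_i(t)/\eta_i(t)$ is a martingale with mean $r_i$.
By Jensen's inequality, $m_i=\E[n_i^2]/\eta_i^2$ is non-decreasing and at least $r_i^2$.
Eq.~\eqref{eq:LP} then follows from $|n|=1$.

Conversely, let $\mathcal K$ be the convex set of all non-decreasing solutions of Eq.~\eqref{eq:LP}, and suppose it is not empty.
Its elements are uniformly bounded. They are also uniformly Lipschitz, because
\[
\sum_i\eta_i(t)^2\,[m_i(t)-m_i(s)]=\sum_i[\eta_i(s)^2-\eta_i(t)^2]\,m_i(s).
\]
So $\mathcal K$ is compact in the uniform norm, and it has an extreme point $m$.
For any element of $\mathcal K$, the functions $q_i=\eta_i^2m_i$ and $u_i=\eta_i^2\dot m_i\ge0$ satisfy, almost everywhere,
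\begin{equation}
\label{eq:h}
\dot q_i=-2g_iq_i+u_i,\qquad\sum_iu_i=h:=2\sum_ig_iq_i .
\end{equation}
The function $h$ is continuous, so $h\ge0$ at all times.

At the extreme point, at most one $u_i$ is non-zero at almost every time.
This follows from the perturbation argument used for bang-bang controls \cite{Lindenstrauss}.
Suppose the contrary. Then there are a compact interval $I$ on which $h>0$, a number $c>0$, and a set $\Omega\subseteq I$ of positive measure on which, say, $u_x,u_y\ge c$.
For bounded measurable $f$ supported in $\Omega$, solve on $I$, with zero initial value, the linear system
\[
\eta_i^2\,\dot w_i=\frac{u_i}{h}\,h_w+f\,(\delta_{ix}-\delta_{iy}),\qquad h_w=2\sum_jg_j\eta_j^2w_j .
\]
Summing over $i$ shows that $\sum_i\eta_i^2w_i=0$ throughout $I$.
The final value of $w$ is a linear map from an infinite-dimensional space to $\mathbb R^3$, so it vanishes for some $f\ne0$.
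The corresponding $w$ is non-zero, and it is extended by zero outside $I$.
For small $\varepsilon$ one has $|\varepsilon h_w|\le h/2$ on $I$ and $|\varepsilon f|\le c/2$, which give $\dot m_i\pm\varepsilon\dot w_i\ge0$.
Thus $m\pm\varepsilon w\in\mathcal K$, contradicting extremality.

Now let $n_i=s_i\sqrt{q_i}$.
The signs $s_i=\pm1$ are independent Markov chains, with initial means $r_i/\sqrt{m_i(0)}$ and flip rates
\begin{equation}
\kappa_i=\frac{\dot m_i}{4m_i}.
\end{equation}
Then $|n|=1$ and, for $t'\le t$,
\[
\E[s_i(t)\mid s_i(t')]=s_i(t')\,e^{-2\int_{t'}^t\kappa_i}=s_i(t')\sqrt{m_i(t')/m_i(t)} .
\]
Hence $n_i/\eta_i=s_i\sqrt{m_i}$ is a martingale with mean $r_i$.
If $m_i$ vanishes exactly on $[0,\tau_i]$, then $r_i=0$, and $s_i$ is taken to be the unbiased chain on $(\tau_i,T]$.
Its flips accumulate at $\tau_i$, but $n_i\to0$ there, so the paths remain c\`adl\`ag.

At almost every time, at most one $\kappa_i$ is non-zero.
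The $\Psi$-RO is then $\kappa_iP'$, where $P'$ is the current state with $n_i$ reversed, and the scheme is spectral.
\end{proof}

For $\gamma_x=\gamma_y=\gamma\ge0$ and arbitrary $\gamma_z$, the criterion has a closed form.
With $r_\perp^2=r_x^2+r_y^2$, a positive unraveling exists if and only if
\begin{equation}
\label{eq:closed}
(\gamma-\gamma_z)\,r_\perp^2\,\eta_x^2\le2\gamma\qquad\text{for all }t\in[0,T].
\end{equation}
Indeed, in this case $h=4[2\gamma-(\gamma-\gamma_z)(q_x+q_y)]$ and $q_x+q_y\ge r_\perp^2\eta_x^2$.
So $h\ge0$ implies Eq.~\eqref{eq:closed} when $\gamma\ge\gamma_z$, and the inequality is trivial otherwise.
Conversely, take $m_x=r_x^2$, $m_y=r_y^2$ and $m_z=(1-r_\perp^2\eta_x^2)/\eta_z^2$. Eq.~\eqref{eq:closed} is exactly the condition $\dot m_z\ge0$.
P-divisibility is the same inequality with $r_\perp^2\eta_x^2$ replaced by 1.

Theorem~\ref{thm:Pauli} also shows that the two necessary conditions of \cite{Settimo24} are not sufficient.
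They require, at all times, that $D_t$ contain an orthonormal basis and that $\conv D_t$ contain the image of the whole state space under $\Lambda_t$.
Let $g_x=g_y$ and $\delta=1/20$.
Take $(g_x,g_z)=(1,1)$ on $[0,2]$, and then interpolate linearly through the values
\[
(-2,1),\quad(1,1),\quad(1,-2)\qquad\text{at}\qquad t=2+\delta,\quad2+2\delta,\quad2+3\delta=T .
\]
Up to $t=2$, the dynamics is a depolarizing semigroup and $D_t=\cP$.
Afterwards $0<\eta_i\le e^{-2+6\delta}<1/3$, so $\Lambda_t$ remains completely positive.
At each of these later times, $D_t$ contains either $\{n_z^2\ge2/3\}$ or $\{n_z^2\le1/3\}$.
Both sets contain an antipodal pair, and their convex hulls contain the ball of radius $1/\sqrt3$.
The two conditions of \cite{Settimo24} therefore hold at all times.

However, $h\ge0$ requires $q_z\ge2/3$ at $t=2+\delta$ and $q_z\le1/3$ at $t=T$.
Eq.~\eqref{eq:h} gives $\dot q_z\ge-2$, so $q_z$ can fall by at most $4\delta=1/5$ between these times.
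No initial state has a positive unraveling.
With reverse jumps, by Theorem~\ref{thm:neg}, the same dynamics is unraveled with two states.

\section{Conclusions}
\label{sec:conclusion}
In this work, conditions for the existence of solutions of the rate operator SSE were derived.
Reverse jumps can be avoided exactly when the propagators preserve a moving family of convex hulls of pure states.
For Pauli MEs, this condition is a linear program, and its extreme points give spectral $\Psi$-RO unravelings.
With reverse jumps, solvability from all full-rank states is equivalent to positivity of the dynamical map. For qubits, two states suffice for every initial condition.
For rank-deficient solutions of a qutrit ME, instead, every scheme can fail although the dynamics is completely positive.

The negative results apply in particular to all spectral schemes.
The existence results use spectral schemes in Theorems~\ref{thm:neg}(i) and \ref{thm:Pauli}. Theorem~\ref{thm:pos} and Theorem~\ref{thm:neg}(ii)--(iii) allow a wider class of processes, and no claim is made about their numerical cost.
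It remains open when spectral schemes suffice in those cases.
A full criterion with reverse jumps, for solutions in $d\ge3$ that are singular at all times, is also still missing.

\end{document}
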